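\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\pr}{\mathsf{par}}

\begin{document}

\title[A Cauchy kernel and the wandering subspace property]{A Cauchy kernel and the failure of the wandering subspace property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anand, Chavan and Trivedi showed that the wandering subspace property can fail for an analytic cyclic $3$-isometry which is norm-increasing on a hyperplane, and whose loss of norm in the remaining direction is as small as one wishes. We give a short proof of this from first principles. The operator is multiplication by $z$ on the invariant subspace generated by $1/(z-c)$ in the Sobolev space of the circle, where $2/3\leqslant c<1$. Its wandering subspace is spanned by a linear fractional function with a zero in the unit disc, and so cannot generate. The same computation covers their entire family of examples, with the exact parameter ranges.
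\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Beurling \cite{B} and Halmos \cite{H}, each invariant subspace $\mathcal M$ of a unilateral shift $T$ is generated by $\mathcal M\ominus T\mathcal M$. Richter \cite{R} reached the same conclusion for analytic $2$-isometries, and Aleman, Richter and Sundberg \cite{ARS} for the Bergman shift. Shimorin \cite{S} placed these results in one framework and asked what happens for norm-increasing $m$-isometries with $m\geqslant3$.

Let $T$ be a bounded linear operator on a complex Hilbert space $\HH$. It is \emph{norm-increasing} if $\|Tf\|\geqslant\|f\|$ for all $f$, and \emph{analytic} if its \emph{hyper-range} $\bigcap_{n\geqslant0}T^n\HH$ is zero. It has the \emph{wandering subspace property} if
\[
[\ker T^*]_T:=\bigvee_{n\geqslant0}T^n(\ker T^*)
\]
is all of $\HH$. We call $T$ an \emph{$m$-isometry} (resp.\ \emph{$m$-concave}) if, for every $f$, the $m$-th forward difference of the sequence $k\mapsto\|T^kf\|^2$ is zero (resp.\ non-positive). Thus $T$ is a $3$-isometry when each of these sequences is a polynomial in $k$ of degree at most $2$.

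Our subject is the following result of Anand, Chavan and Trivedi.

\begin{theorem}[{\cite[Example 3.1]{ACT}}]\label{main}
For every $\delta\in(0,1)$, there exist an analytic cyclic $3$-isometry $T$ without the wandering subspace property and a unit vector $e$ such that
\[
\|Tf\|\geqslant\|f\|\quad\text{for all } f\perp e,\qquad 1-\delta<\|Te\|<1.
\]
\end{theorem}

The original proof uses a weighted shift on a directed graph with one circuit. One weight is adjusted to solve the $3$-isometry equation. A description of the hyper-range of such shifts is then applied twice, to the shift and to its Cauchy dual, and a duality theorem from \cite{S} finishes the argument. Jab{\l}o\'nski and Ko\'smider \cite{JK} later characterized $m$-isometric composition operators on graphs with one circuit. Chavan, Ghara and Pramanick \cite{CGP} gave a function-theoretic analyticity criterion for related rank one perturbations.

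Shimorin's question has recently been answered in the negative, by Kujur \cite{K} for $m=4$ and by Suciu \cite[Proposition 3.1]{Su} for $m=3$. Suciu's operator has infinite-dimensional cokernel, so it is not cyclic and does not yield Theorem \ref{main}. In fact, \cite[Theorem 2.2]{Su} shows that the operator in Theorem \ref{main} cannot be chosen norm-increasing.

The proof given here rests on one observation: a loop in the graph is a simple pole of a function. This allows the operator to be realized as a restriction of a standard $3$-isometry, so there is no equation to solve. Analyticity becomes the identity theorem, and the wandering vector can be written down. No hyper-range criterion, Cauchy dual or duality theorem enters.

What we contribute is this realization and the resulting proof. Up to unitary equivalence, the operators are those of \cite{ACT} and a limiting case of them. Sobolev-type models of $m$-isometries go back to Agler and Stankus \cite{AS}, and extensions of $3$-isometries to invertible ones are studied in \cite{MR,BMMZ}. An extra zero of the wandering vector is a classical obstruction, which appears for weighted Bergman spaces in the work of Hedenmalm and Zhu \cite{HZ}.

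The paper is arranged as follows. The proof of Theorem \ref{main} consists of the subsection below and Section 2, and uses none of the results cited above. In Section 3 we recover the full parameter family of \cite{ACT} (see Example \ref{family}). For completeness, we also give short proofs of the two other theorems of that paper, the analyticity criterion (Theorem \ref{criterion}) and the dichotomy (Section 4). These two are not needed for the examples.

\subsection{The shift on the Sobolev space of the circle}

Let $\WW$ be the Hilbert space of functions $f=\sum_{n\in\mathbb Z}\hat f(n)z^n$ on the unit circle for which
\[
\|f\|^2:=\sum_{n\in\mathbb Z}(1+n^2)|\hat f(n)|^2<\infty .
\]
Multiplication by $z$ is bounded on $\WW$, because $1+(n+1)^2\leqslant3(1+n^2)$. It is a $3$-isometry, because
\begin{equation}\label{powers}
\|z^kf\|^2=\sum_{n\in\mathbb Z}\big(1+(n+k)^2\big)|\hat f(n)|^2
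\end{equation}
is a polynomial in $k$ of degree at most $2$.

Let $\WW_+$ be the closed span of $1,z,z^2,\ldots$. By \eqref{powers}, $\|zg\|\geqslant\|g\|$ for $g\in\WW_+$. Since $\sum(1+n^2)^{-1}<\infty$, the Cauchy--Schwarz inequality shows that each $g\in\WW_+$ extends holomorphically to the unit disc $\mathbb D$, and that evaluation at any point of $\overline{\mathbb D}$ is a bounded functional on $\WW_+$.

\section{Analytic $3$-isometries in the Sobolev space}

Fix $c\in(0,1)$ and put
\[
h:=\frac1{z-c}=\sum_{n\geqslant1}c^{n-1}z^{-n}\in\WW,\qquad N:=\|h\|^2,\qquad \alpha:=c+\frac1{cN}.
\]
Then $h\perp\WW_+$ and
\begin{equation}\label{loop}
zh=ch+1 .
\end{equation}
Hence the closed subspace $\HH:=\mathbb Ch\oplus\WW_+$ is invariant under multiplication by $z$. Let $T$ be the restriction of this operator to $\HH$. The members of $\HH$ are holomorphic on $\mathbb D\setminus\{c\}$, and evaluation at any point of $\overline{\mathbb D}\setminus\{c\}$ is bounded on $\HH$.

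\begin{theorem}\label{sobolev}
The following statements hold:
\begin{enumerate}
\item $T$ is an analytic cyclic $3$-isometry.
\item $T$ is norm-increasing on $\HH\ominus\mathbb Ch$, and $\|Th\|^2=c\alpha\|h\|^2$.
\item If $\alpha\leqslant1$, then $T$ does not have the wandering subspace property.
\item If $c\geqslant2/3$, then $\alpha<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) As a restriction of a $3$-isometry, $T$ is a $3$-isometry. The vector $h$ is cyclic, since $T^n(T-c)h=z^n$ for $n\geqslant0$. A function in the hyper-range vanishes to infinite order at $0$, so it is zero by the identity theorem.

(ii) We have $\HH\ominus\mathbb Ch=\WW_+$, where $T$ is norm-increasing. By \eqref{loop}, $\|Th\|^2=c^2N+1=c\alpha N$.

(iii) A vector in $\ker T^*$ is orthogonal to $z,z^2,\ldots$, so it lies in the span of $1$ and $h$. It is also orthogonal to $Th=ch+1$, so it is a multiple of
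\begin{equation}\label{wandering}
u:=1-\frac{h}{cN}=\frac{z-\alpha}{z-c}.
\end{equation}
Conversely, $u$ is orthogonal to all these vectors, so $\ker T^*=\mathbb Cu$. Since $c<\alpha\leqslant1$, evaluation at $\alpha$ is bounded on $\HH$. It annihilates every $z^nu$, but not the constant $1$. Hence $[\ker T^*]_T\neq\HH$.

(iv) Since $1+n^2\geqslant2n$,
\[
N\geqslant\sum_{n\geqslant1}2nc^{2n-2}=\frac2{(1-c^2)^2}>\frac1{2(1-c)^2}.
\]
For $c\geqslant2/3$, this gives $\alpha-c<2(1-c)^2/c\leqslant1-c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{sobolev} with $c=\max\{2/3,\,1-\delta\}$ and $e=h/\|h\|$. Then $\|Te\|=\sqrt{c\alpha}$ lies strictly between $c$ and $1$.
\end{proof}

\section{Weighted shifts on one-circuit directed graphs}

Replacing $1+n^2$ by a general quadratic gives every operator in \cite[Example 3.1]{ACT}, together with the four assertions made there. For the last of these, recall that the \emph{Cauchy dual} of a left-invertible operator $T$ is $T':=T(T^*T)^{-1}$. Recall also that $T$ admits \emph{Wold-type decomposition} if it is the orthogonal sum of a unitary operator and an analytic operator with the wandering subspace property.

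\begin{example}\label{family}
Let $p(n)=1+an+bn^2$ with $a\geqslant0$ and $b>0$. Let $0<\epsilon<1$ and $c=\sqrt{1-\epsilon}$, and assume that $K:=\epsilon^2-\epsilon(a+b)+2b>0$. Keep $\HH$, $h$ and $T$ as in Section 2, but now set
\[
\|f\|^2:=\sum_{n\in\mathbb Z}p(n)|\hat f(n)|^2,\qquad f\in\HH.
\]
Although $p$ may be negative at some negative integers,
\[
N:=\|h\|^2=\sum_{n\geqslant1}p(-n)(1-\epsilon)^{n-1}
=\frac1\epsilon-\frac a{\epsilon^2}+\frac{b(2-\epsilon)}{\epsilon^3}=\frac K{\epsilon^3}>0 .
\]
Also, $p(n)$ is comparable to $1+n^2$ for $n\geqslant0$. So we have an equivalent Hilbert norm on $\HH$, in which $h,1,z,\ldots$ are still orthogonal and $\|1\|=1$. In the orthonormal basis $e_0=h/\sqrt N$, $e_{n+1}=z^n/\sqrt{p(n)}$ $(n\geqslant0)$,
\[
Te_0=\sqrt{1-\epsilon}\,e_0+\sqrt{\frac{\epsilon^3}K}\,e_1,\qquad
Te_n=\sqrt{\frac{p(n)}{p(n-1)}}\,e_{n+1}\quad(n\geqslant1).
\]
For $a>0$, this is exactly the weighted shift of \cite[Example 3.1]{ACT}.
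{\itshape The following statements hold:
\begin{enumerate}
\item $T$ is an analytic cyclic $3$-isometry, norm-increasing on $\HH\ominus\mathbb Ce_0$.
\item $T$ is norm-increasing if and only if $K\leqslant\epsilon^2$.
\item $T$ has the wandering subspace property if and only if
\begin{equation}\label{threshold}
K<\frac{\epsilon^3}{\sqrt{1-\epsilon}\,(1-\sqrt{1-\epsilon})}.
\end{equation}
\item $T'$ admits Wold-type decomposition if and only if \eqref{threshold} holds.
\end{enumerate}}

Indeed, $\|T^kf\|^2=\sum_np(n+k)|\hat f(n)|^2$. Thus $T$ is a $3$-isometry and $\|T^k\|=O(k)$. Analyticity and cyclicity survive an equivalent renorming. The vectors $Te_n$ are orthogonal, with $\|Te_n\|\geqslant1$ for $n\geqslant1$ and $\|Te_0\|^2=1-\epsilon+\epsilon^3/K$. This proves (i) and (ii), and shows that $T$ is left-invertible.

With the present $N$, put $\alpha=c+1/(cN)$. Then \eqref{threshold} says that $\alpha>1$. The proof of Theorem \ref{sobolev}(iii) applies word for word: $\ker T^*$ is spanned by $u=(T-\alpha)h$, and $u$ is not cyclic if $\alpha\leqslant1$. If $\alpha>1$, then $\|T^k\|=O(k)$ gives the convergent expansion $h=-\sum_{k\geqslant0}\alpha^{-k-1}T^ku$, so $u$ is cyclic. This proves (iii).

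Statement (iv) follows from (i), (iii) and Shimorin's theorem that a left-invertible operator admits Wold-type decomposition if and only if its Cauchy dual does \cite[Section 2]{S}. Finally, $K\to2b$ as $\epsilon\to0^+$. So, for any fixed $a$ and $b$, \eqref{threshold} fails for all small $\epsilon$, while $\|Te_0\|\to1^-$. \qed
\end{example}

We turn to general one-circuit graphs. Take a rooted directed tree, and let $V_n$ be its set of vertices of depth $n$. Attach a circuit $w_1,\ldots,w_{l+1}$ which meets the tree only in its root $w_{l+1}$, and call the resulting vertex set $X$. The parent map $\pr$ extends to $X$ by $\pr(w_{k+1})=w_k$, with indices read modulo $l+1$. Given a positive function $\lambda$ on $X$, let
\[
Sf:=\lambda\cdot(f\circ\pr),\qquad \lambda^{(n)}:=\prod_{j=0}^{n-1}\lambda\circ\pr^j,
\]
and assume that $S$ is bounded on $\ell^2(X)$. Note that $S^nf=\lambda^{(n)}\cdot(f\circ\pr^n)$.

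The next result is \cite[Theorem 2.1]{ACT}, without the hypotheses made there that the tree is locally finite and $\inf\lambda>0$. The series in \cite{ACT} has one additional term, equal to $1$. Our use of an eigenvector parallels \cite{CGP}.

\begin{theorem}\label{criterion}
The operator $S$ is analytic if and only if, for $k=1,\ldots,l+1$,
\begin{equation}\label{series}
\sum_{\substack{n\geqslant1\\ n\equiv k\ (\mathrm{mod}\ l+1)}}\ \sum_{v\in V_n}\left(\frac{\lambda^{(n)}(v)}{\lambda^{(n)}(w_k)}\right)^2=\infty .
\end{equation}
\end{theorem}

\begin{proof}
Let $X_k$ consist of $w_k$ and the vertices $v$ occurring in \eqref{series}. These sets partition $X$, and $\pr(X_{k+1})\subseteq X_k$. If $v\in X_k$, then $\pr^n(v)=\pr^n(w_k)$ as soon as $n$ is at least the depth of $v$ (for all $n$, if $v=w_k$). The ratio
\[
g_k(v):=\lambda^{(n)}(v)/\lambda^{(n)}(w_k)
\]
is the same for all such $n$. Put $g_k=0$ off $X_k$. Then \eqref{series} says that $g_k\notin\ell^2(X)$.

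If $f$ is in the hyper-range, the formula for $S^n$ gives $f=f(w_k)g_k$ on $X_k$. So $f=0$ when no $g_k$ is square-summable. Conversely, the definition of $g_k$ gives $\lambda\cdot(g_k\circ\pr)=\lambda(w_{k+1})g_{k+1}$. Hence a square-summable $g_k$ is an eigenvector of $S^{l+1}$ with eigenvalue $\prod_j\lambda(w_j)\neq0$, and therefore lies in the hyper-range.
\end{proof}

\section{A dichotomy}

The two statements below are from \cite[Section 4]{ACT}, where they are proved by means of the Cauchy dual. The case of equality in the Cauchy--Schwarz inequality is enough (cf.\ Step 1 in the proof of \cite[Theorem 2.2]{Su}, which uses a similar case of equality).

\begin{lemma}\label{dichotomy}
Let $T$ be an analytic norm-increasing operator on a Hilbert space $\HH$, with spectral radius at most $1$. Then $\HH\ominus[\ker T^*]_T$ is zero or infinite-dimensional.
\end{lemma}

\begin{proof}
This subspace is $T^*$-invariant. If it is non-zero and finite-dimensional, it contains a unit vector $g$ with $T^*g=\mu g$, where $|\mu|\leqslant1$. Since $g\perp\ker T^*$ and $T$ has closed range, $g=Tx$ for some $x$, and $\|x\|\leqslant1$. Then
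\[
1=\langle g,Tx\rangle=|\mu|\,|\langle g,x\rangle|\leqslant\|g\|\,\|x\|\leqslant1 .
\]
So $x=\gamma g$ for a scalar $\gamma$, and $g=\gamma^nT^ng$ for all $n$. This contradicts analyticity.
\end{proof}

\begin{theorem}
If $T$ is an analytic norm-increasing $m$-concave operator, then $[\ker T^*]_T$ is the whole space or has infinite codimension.
\end{theorem}

\begin{proof}
Let $s_k=\|T^kf\|^2$ and let $\Delta$ denote the forward difference. Summing the inequality $\Delta^ms\leqslant0$ a total of $m$ times gives $s_k\leqslant\sum_{j<m}\binom kj(\Delta^js)_0$. Hence $\|T^k\|^2=O(k^{m-1})$, the spectral radius is at most $1$, and Lemma \ref{dichotomy} applies.
\end{proof}

\end{document}
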